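\documentclass{ws-procs9x6}
\usepackage{amsmath}
\def\etal{{\it et al.}}
\def\dm{\Delta m^2}
\def\n{\hat n}
\def\ten#1{\times10^{#1}}

\begin{document}

\title{JOINT LIMITS ON ELECTRON--MUON LORENTZ AND CPT VIOLATION
FROM ASTROPHYSICAL TAU NEUTRINOS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
The MiniBooNE low-energy excess has been fitted with $e\mu$ coefficients of
the Standard-Model Extension (SME), taken one or two at a time.
Such coefficients would stop astrophysical neutrinos from becoming $\nu_\tau$,
of which IceCube has seven candidates.
We prove a bound on the $\nu_\tau$ rate that allows every cancellation among
the 39 real coefficients of the two-flavor $e\mu$ sector, and any
$\nu_e:\nu_\mu$ ratio at the sources.
Under stated ceilings on the acceptance, all 39 are limited at once:
$|a_L|<2.9\ten{-24}$~GeV and $|c_L|<7.4\ten{-27}$ at 90\% C.L.
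Taken singly, the isotropic coefficients are below $1.9\ten{-26}$~GeV and
$1.2\ten{-31}$.
Adiabatic redshift evolution weakens these limits by at most a factor of 6.
The MiniBooNE and LSND solutions are excluded.
\end{abstract}

\bodymatter

\section{MiniBooNE excess and later limits}

MiniBooNE observed more $\nu_e$ candidates than expected below
475~MeV\cite{MB-excess}.
Katori analyzed them in the SME\cite{KM} and found that a time independent
term describes the excess\cite{Katori}.
It corresponds to $(a_L)^T_{e\mu}=(-3.1\pm0.9)\ten{-20}$~GeV, or
$(c_L)^{TT}_{e\mu}=(7.2\pm2.1)\ten{-20}$, or a component along the Earth's
axis.
A beam measures only a few combinations of coefficients, so these values were
extracted with all but one or two coefficients set to zero.

The final MiniBooNE analysis\cite{MB-LV} and other short baseline sidereal
searches\cite{sidereal} reach about $10^{-20}$~GeV for $a_L$ and at best about
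$10^{-22}$ for $c_L$.
Super-Kamiokande limited the real parts of the two isotropic coefficients,
separately, to $1.8\ten{-23}$~GeV and $8.0\ten{-27}$\cite{SK}.
Astrophysical flavor ratios go further.
IceCube obtained $6\ten{-26}$~GeV and $2\ten{-31}$ for sources of composition
$(0:1:0)$, but no $e\mu$ limit for the expected pion decay composition
$(1:2:0)$ or for $(1:0:0)$\cite{IC-LV}.
Telalovic and Bustamante extended the study of the same events to anisotropic
coefficients\cite{TB}.
Their Bayesian limits, by default for one coefficient at a time, are of order
$10^{-27}$~GeV and $10^{-31}$ or somewhat weaker.

Limits on single coefficients do not bound the joint parameter space, because
$a_L$ can cancel $c_L$ at one energy and anisotropic terms can cancel in parts
of the sky.
We know of no earlier limit with all the $e\mu$ components of $a_L$ and $c_L$
free together, and we derive one here.
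The starting point is that Lorentz violation can remove $\nu_\tau$ from the
astrophysical flux.
This idea is not ours\cite{idea}, and Brdar and Mir recently used it for
numerical forecasts with one or two isotropic coefficients\cite{BM}.
We add inequalities that hold for every choice of coefficients, and apply them
to existing data.

\section{Data set}

We use the published 9.7 year IceCube $\nu_\tau$ search\cite{IC-tau},
summarized in Table~\ref{tab:data}.
It rejects the absence of astrophysical $\nu_\tau$ at $5\sigma$.
A preliminary 13 year search supports this result\cite{IC-13} and is not used.

\begin{table}
\tbl{Numbers quoted by IceCube for two of its four measured fluxes.
The signal assumes equal flavors at the Earth, and lies between 4 and 8 events
for all four fluxes.}
{\begin{tabular}{@{}lcc@{}}
\hline\hline
 & baseline flux & second flux\\
\hline
expected signal & 6.4 & 4.0\\
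expected background & 0.5 & 0.4\\
median $\nu_\tau$ energy & --- & about 200~TeV\\
observed events & \multicolumn{2}{c}{7}\\
\hline\hline
\end{tabular}\label{tab:data}}
\end{table}

Let $\n$ be the direction of propagation and $\langle\cdot\rangle$ the uniform
average over $\n$.
Let $w(E,\n)$ be the expected signal per unit neutrino energy and unit sky
fraction when one third of the diffuse flux has $\tau$ flavor.
If the true $\tau$ fraction is $P(E,\n)$, the expected signal is
$3\langle\int wP\,dE\rangle$.

We allow a background of up to 0.8 events, 60\% above the larger estimate.
It consists mainly of misidentified cascades, whose total rate is measured, so
we give it no further dependence on the coefficients.
A Poisson variable of mean 3.8 reaches 7 with probability 0.091.
A set of coefficients is therefore rejected at 90\% C.L. unless
\begin{equation}
\Big\langle\int_0^\infty wP\,dE\Big\rangle\ge1 .
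\label{eq:test}
\end{equation}
The test is made point by point in parameter space.
It needs no prior, and its coverage does not depend on the number of
coefficients.

We do not simulate the detector.
We assume instead that $w$ obeys the ceilings
\begin{gather}
\Big\langle\int_0^E w\,dE'\Big\rangle\le\frac{E}{70~{\rm TeV}},
\label{eq:cum}\\
w\le\frac1{25~{\rm TeV}},\qquad \int_0^\infty w\,dE\le16 .
\label{eq:dens}
\end{gather}
The second flux gives 2.0 events below 200~TeV, a mean density of one per
100~TeV.
Equation~\eqref{eq:cum} allows 2.9 such events.
Equation~\eqref{eq:dens} allows twice that density and the largest quoted
total, with all events confined to one hemisphere.
For example, any log-normal spectrum of 4.0 events with the quoted median and
a width of 0.5 to 1.5 in $\ln E$, spread over one hemisphere, obeys all three
ceilings.
Below we also derive the isotropic limits without the ceilings, and the joint
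limits with ceilings ten times higher.

\section{Analysis and results}

The minimal SME Hamiltonian for three neutrinos is\cite{KM}
\begin{gather}
H=\frac{m^2}{2E}+a(\n)-E\,c(\n),\label{eq:H}\\
a(\n)=a_L^T-a_L^J\n^J,\qquad
c(\n)=c_L^{TT}-2c_L^{TJ}\n^J+c_L^{JK}\n^J\n^K .\nonumber
\end{gather}
For antineutrinos, $H$ is conjugated and $a$ changes sign.
The Lorentz trace of $c_L$ drops out, which leaves $4+9$ components.
We let each be an arbitrary flavor matrix of the form
\begin{equation}
\begin{pmatrix}\delta&h&0\\ h^*&-\delta&0\\0&0&0\end{pmatrix}.
\label{eq:block}
\end{equation}
The 13 complex entries $h$ are the coefficients of the MiniBooNE analysis.
The 13 real entries $\delta$ complete the two-flavor model.
We identify the matrix~\eqref{eq:block} with the vector
$({\rm Re}\,h,{\rm Im}\,h,\delta)$, whose length $\|\cdot\|$ is its operator
norm.
The strength of Lorentz violation relative to the masses is
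\begin{equation}
x(E,\n)=\frac{2E}{\dm}\,\|a(\n)\mp E\,c(\n)\| .
\end{equation}
Here $\dm=2.6\ten{-3}$~eV$^2$ is an upper bound on the largest mass
splitting\cite{NuFit}.
The mixing angles, CP phase and mass ordering will not be needed.

We assume that the sources emit only flavors $\beta=e,\mu$.
Their proportions, and the share of antineutrinos, may depend on energy and
direction in any way.
Oscillation phases average out, so
\begin{equation}
P_{\beta\tau}=\sum_i|U_{\beta i}(E_s)|^2\,|U_{\tau i}(E_d)|^2 ,
\label{eq:P}
\end{equation}
where $U$ diagonalizes $H$ with ordered eigenvalues.
For a source at redshift $z$, each of $E_s$ and $E_d$ is $E$ or $(1+z)E$.
The existing limits\cite{IC-LV,TB} use one mixing matrix, $E_s=E_d$, and we
label this case $p=1/2$.
Adiabatic evolution in the expanding universe\cite{BM} gives $E_s=(1+z)E$ and
$E_d=E$, which we label $p=1$.
Numbers are quoted for $p=1/2$, followed in parentheses by the more
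conservative ones for $p=1$.
We take the redshift distribution to be independent of $E$, as it is for power
law sources.
Conversion inside the Earth is neglected: only the masses couple $\nu_\tau$ to
the other flavors, and the amplitude is at most $\dm L/4E\simeq0.002$ at
20~TeV.

\medskip\noindent{\bf The $\tau$ fraction.}
Let $x_*$ be the smaller of $x(E,\n)$ and $x((1+z)E,\n)$.
We first show that
\begin{equation}
P_{\beta\tau}\le F(x_*),\qquad
F(x)=\begin{cases}p,&x\le1,\\ 1/(2x^2),&x>1.\end{cases}
\label{eq:F}
\end{equation}
If $E_s=E_d$, the three numbers $U_{\beta i}U_{\tau i}^*$ sum to zero and
their moduli sum to at most 1.
Each modulus is then at most $1/2$, so $P_{\beta\tau}\le1/2$.
Thus $P_{\beta\tau}\le p$ in both cases.

For $x>1$ we use a form of the Davis--Kahan $\sin2\theta$ bound\cite{DK}.
Up to a multiple of the identity, $2EH/\dm=M+G$.
The mass term $M$ has its spectrum in $[0,1]$.
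The SME term $G$ has eigenvalues $0,\pm x$, and $G^2=x^2Q$, where $Q$ projects
on the $e\mu$ plane.
By Weyl's inequalities, $M+G$ has one eigenvalue in each of the disjoint
intervals $[-x,1-x]$, $[0,1]$ and $[x,1+x]$.
Let $\lambda$ be the middle one, $u$ its unit eigenvector, and
$s=u^\dagger Qu$.
Since $Gu=(\lambda-M)u$, the variances of $G$ and $M$ in the state $u$ are
equal.
That of $M$ is at most $1/4$, and $|u^\dagger Gu|\le xs$, so
\begin{equation}
x^2s(1-s)\le x^2s-(u^\dagger Gu)^2\le\tfrac14 .
\end{equation}
In particular $s\ne1/2$.
When $G$ is scaled up, $s$ varies continuously, and it tends to zero because
$x^2s=|(\lambda-M)u|^2\le1$.
Hence $s<1/2$, and $1-2s\ge\sqrt{1-x^{-2}}$.

Let $s_s$ and $s_d$ be the values of $s$ at $E_s$ and $E_d$.
At the source the middle state has weight at most $s_s$.
At the detector its $\tau$ content is $1-s_d$, and that of each other state is
at most $s_d<1-s_d$.
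Therefore
\begin{equation}
P_{\beta\tau}\le s_s(1-s_d)+(1-s_s)s_d
=\frac{1-(1-2s_s)(1-2s_d)}2\le\frac1{2x_*^2},
\end{equation}
which proves Eq.~\eqref{eq:F}.

\medskip\noindent{\bf One isotropic coefficient.}
An isotropic $e\mu$ operator of dimension $d$ adds $\pm k_dE^{d-3}$ to
$H_{e\mu}$, with $k_3=(a_L)^T_{e\mu}$ and $k_4=(c_L)^{TT}_{e\mu}$.
Then $x_*=(E/E_c)^{d-2}$, where $E_c^{d-2}=\dm/2|k_d|$, and
\begin{equation}
\int_0^\infty F\,dE=J_dE_c,\qquad J_d=p+\frac1{4d-10}.
\label{eq:J}
\end{equation}
Since $F$ is nonincreasing in $E$, Eq.~\eqref{eq:cum} bounds the left side of
Eq.~\eqref{eq:test} by $J_dE_c/(70~{\rm TeV})$.
It follows that
\begin{equation}
|k_d|\le\frac{\dm}2\Big(\frac{J_d}{70~{\rm TeV}}\Big)^{d-2}.
\label{eq:iso}
\end{equation}
Table~\ref{tab:iso} lists the values.
With IceCube's propagation formula they are 1.7 to 33 times below its limits,
although the statistical criteria differ.
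They also hold for every complex phase and every $\nu_e:\nu_\mu$ ratio.

For the second flux of Table~\ref{tab:data}, the $p=1/2$ limits follow from
the published numbers alone.
There are 2.0 events on each side of the median.
If $x\ge2.5$ at 200~TeV, Eq.~\eqref{eq:F} gives a total mean of at most
$0.4+3(2.0\times0.5+2.0\times0.08)=3.88$.
Seven or more events then have probability below 0.10.
Thus $|k_d|<1.25\,\dm/(200~{\rm TeV})^{d-2}$ for any spectral shape, which is
stronger than Eq.~\eqref{eq:iso} for every $d$.

\begin{table}
\tbl{Limits on one isotropic $e\mu$ coefficient, in GeV$^{4-d}$.
IceCube's limits are on the real part, at Bayes factor 31.6.
Ours are on the modulus, at 90\% C.L.}
{\begin{tabular}{@{}cccc@{}}
\hline\hline
 & IceCube & \multicolumn{2}{c}{this work, any $\nu_e:\nu_\mu$ ratio}\\
$d$ & $(0:1:0)$ sources & $p=1/2$ & $p=1$\\
\hline
3 & $6\ten{-26}$ & $1.9\ten{-26}$ & $2.8\ten{-26}$\\
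4 & $2\ten{-31}$ & $1.2\ten{-31}$ & $3.7\ten{-31}$\\
5 & $3\ten{-36}$ & $8.2\ten{-37}$ & $5.1\ten{-36}$\\
6 & $4\ten{-41}$ & $5.8\ten{-42}$ & $7.2\ten{-41}$\\
7 & $5\ten{-46}$ & $4.1\ten{-47}$ & $1.1\ten{-45}$\\
8 & $1\ten{-50}$ & $3.0\ten{-52}$ & $1.5\ten{-50}$\\
\hline\hline
\end{tabular}\label{tab:iso}}
\end{table}

\medskip\noindent{\bf Cancellations in energy.}
Now let all 39 coefficients be free.
Fix a real unit three-vector $v$, and put
$\alpha=2|v\cdot a(\n)|/\dm$ and $\gamma=2|v\cdot c(\n)|/\dm$.
Then $x\ge|\alpha E-\gamma E^2|$ for both neutrinos and antineutrinos.
At fixed $\n$ and $z$, the set of energies with $x_*\le X$ has length
\begin{equation}
\Lambda(X)\le\min\Big(5.86\,X/\alpha,\ 2.62\sqrt{X/\gamma}\Big).
\label{eq:Lambda}
\end{equation}
This is clear if $\gamma=0$.
Otherwise rescale so that $X=\gamma=1$.
The set in question lies in $B\cup B/(1+z)$, where
$B=\{E\ge0:|\alpha E-E^2|\le1\}$.
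Both parts lie below $E_3=(\alpha+\sqrt{\alpha^2+4})/2$.
For $\alpha\le\sqrt5$ this gives $\Lambda\le(3+\sqrt5)/2<2.62$ and
$\alpha\Lambda<5.86$.
For $\alpha\ge\sqrt5$ we have $B=[0,E_1]\cup[E_2,E_3]$, with
$E_{1,2}=(\alpha\mp\sqrt{\alpha^2-4})/2$.
Then $\Lambda\le E_1+2(E_3-E_2)$, that is,
\begin{equation}
\alpha\Lambda\le\frac2{1+\sqrt{1-4/\alpha^2}}
+\frac8{\sqrt{1+4/\alpha^2}+\sqrt{1-4/\alpha^2}} .
\end{equation}
The right side decreases with $\alpha$ and equals $\sqrt5(3+\sqrt5)/2$ at
$\alpha=\sqrt5$.
This proves Eq.~\eqref{eq:Lambda}.

By Eq.~\eqref{eq:F},
$\int F(x_*)\,dE=(p-\frac12)\Lambda(1)+\int_1^\infty\Lambda(X)X^{-3}dX$.
Averaging over $z$, we obtain
\begin{equation}
\ell(\n)\equiv\int_0^\infty P\,dE
\le\min\big(5.86\,J_3/\alpha,\ 2.62\,J_4/\sqrt\gamma\big).
\label{eq:ell}
\end{equation}
By Eq.~\eqref{eq:dens}, $\int wP\,dE$ is at most $16p$ and at most
$\ell/(25~{\rm TeV})$.
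The test~\eqref{eq:test} therefore requires
\begin{equation}
\big\langle\min(1,\ell/W)\big\rangle\ge\frac1{16p},\qquad W=400p~{\rm TeV}.
\label{eq:sky}
\end{equation}

\medskip\noindent{\bf Cancellations in direction.}
Let $q(\n)$ be a real polynomial with $\max q=\max|q|=1$ on the sphere.
For $0<y<1$, let $\Omega(y)$ be the fraction of the sphere where $|q|\le y$.
We show that
\begin{equation}
\Omega(y)\le\begin{cases}
2y,&\deg q\le1,\\
(7y/3)^{1/3}+(2y)^{1/2},&\deg q\le2.
\end{cases}
\label{eq:Omega}
\end{equation}
A linear $q$ is uniformly distributed on an interval ending at 1, so
$\Omega\le2y/(1+y)$.
For quadratic $q$ we adapt the divided difference method for sublevel
sets\cite{CCW}.
Put the maximum at the pole $\theta=0$.
On a great circle through the pole, set $r=\cot(\theta/2)$.
Then $R=(1+r^2)^2q$ is a quartic in $r$.
Since $q=1$ and $dq/d\theta=0$ at the pole,
\begin{equation}
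R=r^4+b_2r^2+b_1r+b_0 .
\end{equation}
Describe each of the two meridians of this circle by $r\ge0$, so that they
have opposite values of $b_1$.
Area is uniform in $\eta=1/(1+r^2)\in[0,1]$.
On one meridian, let the set of $\eta$ with $|q|\le y$ have length $\zeta>0$.
For any fractions $f_i\in[0,1]$, the quantiles $\eta_i$ of this set satisfy
\begin{equation}
|\eta_i-\eta_j|\ge\zeta|f_i-f_j|,\qquad
|R(r_i)|\le\frac y{\eta_i^2},\qquad
|r_i^2-r_j^2|=\frac{|\eta_i-\eta_j|}{\eta_i\eta_j}.
\label{eq:nodes}
\end{equation}

On the meridian with $b_1\le0$, $R-r^4$ is a convex function of $r^2$.
The second divided difference of $R$ in $r^2$ is then at least 1.
With $f=(0,\frac12,1)$, Eq.~\eqref{eq:nodes} and $\eta_i\le1$ give
\begin{equation}
1\le\sum_i\frac{|R(r_i)|}{\prod_{j\ne i}|r_i^2-r_j^2|}
\le\frac{(2+4+2)\,y}{\zeta^2},
\end{equation}
so $\zeta\le2(2y)^{1/2}$.

On the other meridian take $f=(0,\frac14,\frac34,1)$, and let $\sigma_k$ be
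the elementary symmetric polynomials of the four $r_i$.
The third divided difference of $R$ in $r$ equals $\sigma_1>0$.
Also $\prod_{j\ne i}(r_i+r_j)=r_i^2\sigma_1+\sigma_3$.
Equation~\eqref{eq:nodes} now gives
\begin{equation}
\sigma_1\le\sum_i\frac{|R(r_i)|}{\prod_{j\ne i}|r_i-r_j|}
\le\frac y{\zeta^3}\Big(\prod_j\eta_j\Big)
\sum_i g_i\,(r_i^2\sigma_1+\sigma_3),
\end{equation}
where $g=\frac{16}3(1,2,2,1)$.
The Maclaurin and Cauchy--Schwarz inequalities give
$\sigma_3/\sigma_1\le\sigma_1^2/16\le\frac14\sum r_j^2$.
Hence
\begin{equation}
\zeta^3\le y\Big(\frac{32}3+8\Big)\frac{\sum_jr_j^2}{\prod_j(1+r_j^2)}
\le\frac{56y}3,
\end{equation}
so $\zeta\le2(7y/3)^{1/3}$.
Averaging over the two meridians, and then over great circles, proves
Eq.~\eqref{eq:Omega}.

Next use
$\langle\min(1,(y/|q|)^\kappa)\rangle=\int_0^1\Omega(yt^{-1/\kappa})\,dt$,
together with $\Omega\le1$ for $t<2y$ in the linear case and for $t<\sqrt y$
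in the quadratic case.
For $y<1/2$ the results are, respectively,
\begin{align}
\big\langle\min(1,y/|q|)\big\rangle&\le\Phi(2y),&
\Phi(t)&=t\,[1+\ln(1/t)],\label{eq:Phi}\\
\big\langle\min(1,\sqrt{y/|q|})\big\rangle&\le\Psi(y),&
\Psi(y)&=4y^{1/3}+\sqrt y\,[0.71\ln(1/y)-3].\label{eq:Psi}
\end{align}
The left sides increase with $y$.
The right sides are below $1/16p$ at
\begin{equation}
t_0=0.027\ (0.0114),\qquad y_0=1.7\ten{-5}\ (2.2\ten{-6}),
\end{equation}
where $\Phi(t_0)=0.1245\ (0.0624)$ and $\Psi(y_0)=0.1226\ (0.0613)$.

\medskip\noindent{\bf Joint limits.}
Let $a_{\max}$ and $c_{\max}$ be the maxima of $\|a(\n)\|$ and $\|c(\n)\|$
over the sky.
Choose $v$ along $a(\n)$ at its maximum, and take $q=v\cdot a/a_{\max}$.
Equations~\eqref{eq:ell} and \eqref{eq:Phi} contradict Eq.~\eqref{eq:sky}
unless the first bound below holds.
The second follows in the same way from Eq.~\eqref{eq:Psi}, with $v$ along
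$c(\n)$ at its maximum:
\begin{align}
a_{\max}&<\frac{\dm}{t_0}\,\frac{5.86J_3}W
 <2.9\ (5.1)\ten{-24}~{\rm GeV},\label{eq:amax}\\
c_{\max}&<\frac{\dm}{2y_0}\Big(\frac{2.62J_4}W\Big)^2
 <5.9\ (35)\ten{-27}.\label{eq:cmax}
\end{align}
These are our main results.
They hold together at 90\% C.L., with all 39 coefficients free.

To extract components, split $a$ and $c$ into parts even and odd in $\n$.
On the coordinate axes this gives $\|a_L^T\|,\|a_L^J\|\le a_{\max}$ and
$\|c_L^{TJ}\|\le c_{\max}/2$.
The even part of $c$ differs by $2c_L^{JK}$ between the two diagonals of the
$JK$ plane, so $\|c_L^{JK}\|\le c_{\max}$ for $J\ne K$.
On the axes it equals $C_J=c_L^{TT}+c_L^{JJ}$.
With the unobservable trace set to zero, $c_L^{TT}=\frac14\sum_JC_J$.
Thus $\|c_L^{TT}\|\le\frac34c_{\max}$ and $\|c_L^{JJ}\|\le\frac54c_{\max}$.

For comparison with MiniBooNE we also take one anisotropic coefficient $k$ at
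a time.
If its angular factor is $A(\n)$, Eq.~\eqref{eq:J} gives
$\ell\le J_d(\dm/2|kA|)^{1/(d-2)}$.
For $a_L^J$ and $c_L^{JJ}$ this is proportional to $1/|\n^J|$, and
$\langle\min(1,t/|\n^J|)\rangle=\Phi(t)$.
Equation~\eqref{eq:sky} then gives $|k|<\frac12\dm(J_d/t_0W)^{d-2}$.
For $c_L^{TJ}$ and $c_L^{JK}$ we use its consequence
$\langle\ell\rangle\ge25$~TeV, with $\langle|2\n^J|^{-1/2}\rangle=\sqrt2$ and
$\langle|2\n^J\n^K|^{-1/2}\rangle=\Gamma(\frac14)^2/\sqrt{8\pi}<2.63$.

\begin{table}
\tbl{Limits at 90\% C.L. on the moduli of the $e\mu$ coefficients for $p=1/2$
($p=1$), with $a_L$ in GeV and $J\ne K$.
Each limit applies to all components of its type.
The MiniBooNE values are for the $T$, $Z$, $TT$, $TZ$, $XZ$ and $ZZ$
components.}
{\begin{tabular}{@{}cccc@{}}
\hline\hline
 & MiniBooNE fit & one at a time & all 39 free\\
\hline
$a_L^T$ & $(-3.1\pm0.9)\ten{-20}$ & $1.9\ (2.8)\ten{-26}$ & $2.9\ (5.1)\ten{-24}$\\
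$a_L^J$ & $(-4.2\pm1.2)\ten{-20}$ & $2.5\ (4.3)\ten{-25}$ & $2.9\ (5.1)\ten{-24}$\\
$c_L^{TT}$ & $(7.2\pm2.1)\ten{-20}$ & $1.2\ (3.7)\ten{-31}$ & $4.5\ (27)\ten{-27}$\\
$c_L^{TJ}$ & $(5.9\pm1.7)\ten{-20}$ & $1.9\ (5.7)\ten{-30}$ & $3.0\ (18)\ten{-27}$\\
$c_L^{JK}$ & $(-1.1\pm3.7)\ten{-20}$ & $6.4\ (20)\ten{-30}$ & $5.9\ (35)\ten{-27}$\\
$c_L^{JJ}$ & $(2.6\pm0.8)\ten{-19}$ & $2.0\ (8.6)\ten{-29}$ & $7.4\ (44)\ten{-27}$\\
\hline\hline
\end{tabular}\label{tab:result}}
\end{table}

Table~\ref{tab:result} collects the limits, including those on the three
components omitted from the MiniBooNE fit.
The joint limits are more than three orders of magnitude below the short
baseline sidereal limits on single coefficients.
They also close the joint parameter space as an explanation of the excess.
Over a baseline $L$, the SME terms change any oscillation amplitude by at most
$L(a_{\max}+Ec_{\max})$.
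For $L=541$~m and $E<3$~GeV this is below $1.5\ten{-5}$ even for $p=1$, while
the fitted solution needs 0.085.
Antineutrinos are governed by the same coefficients, so the amplitude at LSND
($L=30$~m) changes by less than $8\ten{-7}$.
Its solution needs about 0.05\cite{LSND-LV}.

This exclusion has a wide margin.
If both ceilings in Eq.~\eqref{eq:dens} are raised tenfold, the right side of
Eq.~\eqref{eq:sky} becomes $1/160$ for $p=1$.
We can then take $t_0=7.6\ten{-4}$ and $y_0=2.8\ten{-9}$, which give
$a_{\max}<7.6\ten{-23}$~GeV and $c_{\max}<2.8\ten{-23}$.
The MiniBooNE amplitude at 350~MeV is still over 300 times too small.
With the original ceilings these weaker limits hold at 99.98\% C.L., since
violating them leaves a total mean below 1.1 events.

The analysis has three limitations.
First, the anisotropic and joint numbers rest on Eq.~\eqref{eq:dens}, which we
have motivated but not checked against the detector simulation.
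Second, we do not claim smaller numbers for single coefficients than those of
Telalovic and Bustamante.
The advance over that work is the joint limit, which uses no prior and also
rejects all larger values.
Third, the flavor structure is restricted to Eq.~\eqref{eq:block}, up to
multiples of the identity.
Some restriction is unavoidable with astrophysical flavor ratios.
A term proportional to $|\nu_3\rangle\langle\nu_3|$ has a nonzero $e\mu$
entry, yet leaves the eigenstates and the flavor ratios unchanged however
large it is.

In conclusion, the IceCube $\nu_\tau$ count bounds every coefficient of the
two-flavor $e\mu$ sector at once, for any $\nu_e:\nu_\mu$ ratio at the sources.
No combination of these coefficients can produce the MiniBooNE or LSND excess.
A fit to the energies and directions of the candidates, with the full
acceptance, would remove the need for the ceilings and should tighten the joint
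limits.

\end{document}
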